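\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Scheduling Monotone Moldable Jobs Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The processing time of a moldable job depends on how many processors it receives,
  and the job is monotone if additional processors never reduce its work.
  Jansen and Land proved that the minimum makespan of $n$ such jobs on $m$ processors
  can be approximated within $\frac32+\epsilon$
  in time linear in $n$ and polynomial in $\log m$ and $\frac1\epsilon$.

  We give a short, self-contained proof of this theorem.
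  For a given target makespan, our algorithm sorts the jobs and places them in one greedy pass.
  It needs no dynamic program, no rounding or compression of jobs, and no repair phase.
  The total running time improves to $O(n\log m\,(\log\log m+\log\frac1\epsilon))$.
\end{abstract}

\section{Introduction}

An instance of moldable job scheduling consists of $m\ge2$ identical processors and a set $J$ of $n$ jobs.
On $k\in\{1,\dots,m\}$ processors, job $j$ takes time $t_j(k)>0$ and performs the \emph{work} $w_j(k)=k\,t_j(k)$.
All jobs in this paper are \emph{monotone}: $t_j$ is non-increasing and $w_j$ is non-decreasing.
A schedule fixes a processor count and a starting time for every job.
Jobs run without interruption, and at most $m$ processors may be busy at any time.
The processors of a job need not be adjacent.
We want to minimize the \emph{makespan}, the time at which all jobs have finished, and we write $\OPT$ for its minimum.

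The functions $t_j$ may have descriptions much shorter than $m$,
so the running time should depend on $m$ only through $\log m$.
Following Jansen and Land~\cite{JL}, we count an evaluation of $t_j(k)$ or an arithmetic operation as one step.
Throughout, $\epsilon\in(0,1]$, and logarithms in running times are understood to be at least~$1$.

\paragraph*{Previous Results}

The ratio $2$ is achievable even without monotony~\cite{TWY,LT}.
For monotone jobs, Mouni\'e, Rapine, and Trystram~\cite{MRT} obtained the ratio $\frac32+\epsilon$.
They distribute the jobs over two shelves by solving a knapsack problem exactly, in time $O(nm)$ per target makespan.
The result may be infeasible, and three transformation rules are used to repair it.

Jansen and Land~\cite{JL} made the dependence on $m$ polylogarithmic.
Their main theorem (Theorem~3 of the arXiv version) gives the ratio $\frac32+\epsilon$
in time $O(n\log^2m+T\log\frac1\epsilon)$ for each $T$ in Table~\ref{tbl:times}.
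The proof compresses wide jobs to fewer processors, treats $m\ge16n$ by a separate approximation scheme,
develops an algorithm for knapsack with compressible items, and rounds the jobs to few types.
It also relies on the repair procedure of~\cite{MRT} and on an estimate of $\OPT$ due to Ludwig and Tiwari~\cite{LT}.

The simplest proof we know of is that of Grage, Jansen, and Ohnesorge~\cite{GJO}.
It keeps the two-shelf reduction, compression, and the case distinction on $m$,
but uses a new rounding so that the convolution-based knapsack algorithm of Axiotis and Tzamos~\cite{AT} applies.
The running time is $O(n\log^2\frac{\log(\epsilon m)}{\epsilon}+\frac n\epsilon\log\frac1\epsilon\log(\epsilon m))$ for $m\le16n$,
and $O(n\log^2\log m)$ otherwise.

Better ratios are known at a higher cost.
Wu, Zhang, and Chen~\cite{WZC} reach exactly $\frac32$ in time $O(nm\log(nm))$ for $m>n$ and $O(n^2\log n)$ for $m\le n$.
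Jansen and Ohnesorge~\cite{JO} reach about $1.4593+\epsilon$ in time $O(nm\log\frac1\epsilon)$,
and Edler, Jansen, and Ohnesorge~\cite{EJO} sharpened the analysis to about $1.4353+\epsilon$.
There is also a polynomial time approximation scheme~\cite{JT,JL}.

\begin{table}[t]
  \caption{Time $T$ spent on one target makespan.}
  \label{tbl:times}
  \centering
  \begin{tabular}{ll}
    \toprule
    Algorithm & $T$ \\
    \midrule
    \cite{JL}, first & $O(n(\log m+n\log(\epsilon m)))$ \\[0.5ex]
    \cite{JL}, second & $O\bigl(\frac{n}{\epsilon^2}\log m\,\bigl(\frac{\log m}{\epsilon}+\log^3(\epsilon m)\bigr)+n\log n\bigr)$ \\[0.5ex]
    \cite{JL}, third & $O\bigl(\frac{n}{\epsilon^2}\log m\,\bigl(\frac{\log m}{\epsilon}+\log^3(\epsilon m)\bigr)\bigr)$ \\
    \midrule
    Theorem~\ref{thm:dual} & $O(n\log m)$ \\
    \bottomrule
  \end{tabular}
\end{table}

\paragraph*{Our Contribution}

In Section~\ref{sec:algorithm} we describe a greedy algorithm that is $\frac32$-dual approximate
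in the sense of Hochbaum and Shmoys~\cite{HS}. It has no accuracy parameter.

\begin{theorem}
  \label{thm:dual}
  Given $d>0$, one can in time $O(n\log m)$ either find a schedule with makespan at most $\frac32d$
  or correctly report that $\OPT>d$.
\end{theorem}

Section~\ref{sec:analysis} contains the analysis, and a binary search over $d$ then gives the main result.

\begin{theorem}
  \label{thm:main}
  Scheduling monotone moldable jobs admits a $(\frac32+\epsilon)$-approximate algorithm
  with running time $O(n\log m\,(\log\log m+\log\frac1\epsilon))$.
\end{theorem}

This bound is within $O(n\log^2m+T\log\frac1\epsilon)$ for every row of Table~\ref{tbl:times},
so all three cases of the theorem of Jansen and Land follow.
It also improves the dependence on $\epsilon$ in~\cite{GJO}, although the bound of~\cite{GJO} for $m>16n$ remains smaller than ours.

Our main observation is that the knapsack problem of~\cite{MRT}, read as a minimization of additional work,
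only has to be solved within a factor of two.
The area argument needs a job in the upper shelf to contribute work $\frac d4$ per processor,
and a wide job contributes almost $\frac d2$.
A greedy order is therefore good enough, and the machinery for solving the knapsack problem accurately can be dropped.
In addition, we place the jobs in a way that leaves nothing to repair.

Several ingredients are borrowed.
The small and big jobs, the canonical processor counts with inequality~\eqref{eq:basic},
the knapsack constraints, and the area argument with a lower shelf that is three quarters full
all come from~\cite{MRT}. Our placement rules are modeled on their transformation rules.
Ordering knapsack items by ratio goes back to Dantzig~\cite{Dantzig},
and the greedy factor of two for minimum knapsack is classical, see~\cite{CFLZ}.
Excluding choices that exceed the budget on their own is a standard device, used for example in~\cite{LST}.
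Everything we need is proved below.

\section{A Greedy $\frac32$-Dual Algorithm}
\label{sec:algorithm}

We scale time so that $d=1$.
For numbers $x_j$ indexed by jobs and a set $X$ of jobs, we write $x(X)=\sum_{j\in X}x_j$.

\subsection{Processor Counts and Penalties}

Let $\gamma_j(h)$ be the least $k$ with $t_j(k)\le h$, or $\infty$ if there is none.
If $k=\gamma_j(h)$ is finite, then
\begin{equation}
  \label{eq:basic}
  w_j(k)>(k-1)h .
\end{equation}
This is trivial for $k=1$, and otherwise $w_j(k)\ge w_j(k-1)=(k-1)\,t_j(k-1)>(k-1)h$.
We use three processor counts $c_j\le a_j\le b_j$ for each job, namely
\[
  a_j=\gamma_j(1),\qquad b_j=\gamma_j(\tfrac12),\qquad c_j=\gamma_j(\tfrac32).
\]
A job is \emph{big} if $t_j(1)>\frac12$ and \emph{small} otherwise. The set of big jobs is $J_B$.
A job is \emph{parallel} if $c_j\ge2$.
Inequality~\eqref{eq:basic} gives $t_j(c_j)>\frac32(1-\frac1{c_j})$, which is at least $\frac34$ for a parallel job.
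In particular, every big job has $t_j(c_j)>\frac12$ and $w_j(a_j)>\frac12$.

To finish by time $1$, job $j$ must perform work at least $w_j(a_j)$.
The capacity that remains is the \emph{slack}
\[
  \Delta=m-\sum_{j\in J}w_j(a_j).
\]
Running a big job in time at most $\frac12$ uses up some of the slack. We define its \emph{penalty} as
\[
  p_j=\begin{cases}
    w_j(b_j)-w_j(a_j) & \text{if $b_j<\infty$ and this difference is at most $\Delta$,}\\
    \infty & \text{otherwise.}
  \end{cases}
\]
Penalties are non-negative by monotony.

\subsection{The Algorithm}

The algorithm either \emph{assigns} job $j$ to $c_j$ processors,
which adds $t_j(c_j)$ to the \emph{load} of each of them, or it \emph{postpones} the job.
A processor is \emph{idle} if its load is $0$, \emph{open} if its load is in $(0,1]$, and \emph{full} otherwise.
Initially all processors are idle.

\begin{enumerate}[label=\textbf{\arabic*.}]
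  \item Reject if some $a_j$ is infinite or if $\Delta<0$.
  \item List the big jobs by non-increasing ratio $p_j/a_j$, and append the small jobs in any order.
  \item For each job $j$ on the list, apply the first of these rules that is possible.
    \begin{enumerate}[label=(\alph*)]
      \item Assign $j$ to a least loaded open processor and to $c_j-1$ idle processors,
        provided that no load then exceeds $\frac32$.
      \item Assign $j$ to $c_j$ idle processors.
      \item Postpone $j$.
    \end{enumerate}
  \item Let $P$ be the set of postponed jobs.
    Reject if $b(P)$ exceeds the number of processors that are idle or open.
  \item Start the assigned parallel jobs at time $0$.
    On each processor, let the other assigned jobs follow without gaps.
    Start all jobs $j\in P$ at time $1$, on disjoint sets of $b_j$ idle or open processors.
\end{enumerate}
Figure~\ref{fig:schedule} shows the shape of the result.

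\begin{figure}[t]
  \centering
  \begin{tikzpicture}[x=0.75cm,y=2.2cm]
    \draw (0,0) rectangle (12,1.5);
    \foreach \xa/\ya/\xb/\yb in {0/0/3/1.2, 3/0/4/0.6, 3/0.6/4/1.3, 4/0/6/0.85,
                                 4/0.85/5/1.1, 6/0/7/0.9, 7/0/9/0.85, 9/0/10/0.7}
      \draw[fill=gray!15] (\xa,\ya) rectangle (\xb,\yb);
    \draw[fill=gray!55] (5,1) rectangle (7,1.4);
    \draw[fill=gray!55] (7,1) rectangle (12,1.46);
    \draw[dashed] (0,1) -- (12,1);
    \node[left] at (0,0) {$0$};
    \node[left] at (0,1) {$1$};
    \node[left] at (0,1.5) {$\frac32$};
    \draw[<->] (0,-0.1) -- node[below] {\small full} (5,-0.1);
    \draw[<->] (5,-0.1) -- node[below] {\small open} (10,-0.1);
    \draw[<->] (10,-0.1) -- node[below] {\small idle} (12,-0.1);
  \end{tikzpicture}
  \caption{Sketch of the output. Assigned jobs are light and postponed jobs are dark.}
  \label{fig:schedule}
\end{figure}

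\section{Analysis}
\label{sec:analysis}

We have to show that the output is feasible and that the algorithm does not reject when $\OPT\le1$.

\subsection{The Loads}

\begin{lemma}
  \label{lem:loads}
  The following statements hold throughout Step~3.
  \begin{enumerate}[label=\textnormal{(\roman*)}]
    \item The loads of any two open processors sum to more than $\frac32$.
    \item No processor holds two parallel jobs.
    \item No small job is postponed.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove (i) and (ii) by induction. Consider the assignment of a job $j$, and let $t=t_j(c_j)$.

  If rule~(b) is used, then rule~(a) failed although there were enough idle processors.
  So $t$ and the load of any previously open processor sum to more than $\frac32$.
  If $j$ takes several processors, then also $t+t>\frac32$.
  Hence (i) is preserved, and so is~(ii).

  If rule~(a) is used and $c_j=1$, it only raises the load of one open processor, which preserves both statements.
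  If $c_j\ge2$, then $t>\frac34$, so the chosen open processor had load below $\frac34$.
  It therefore held no parallel job, which gives~(ii).
  By induction, all other open processors have load above $\frac34$.
  After the assignment this is true of every open processor, which gives~(i).

  For (iii), the total load never exceeds $\sum_{j\in J}w_j(a_j)\le m$, so some processor is idle or open.
  A small job can use rule~(a) if there is an open processor, and rule~(b) if there is none.
\end{proof}

By~(ii), Step~5 lets every processor complete its assigned jobs at the time given by its load, which is at most $\frac32$.
The postponed jobs take time at most $\frac12$ and run on processors that are free from time $1$ on.
Thus the output is feasible and has makespan at most $\frac32$.

\subsection{Bounding the Total Penalty}

\begin{lemma}
  \label{lem:penalty}
  If $\OPT\le1$, then Step~1 does not reject, and $p(P)\le2\Delta$.
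\end{lemma}

\begin{proof}
  Fix a schedule with makespan at most $1$.
  It gives each job $j$ at least $a_j$ processors, so all $a_j$ are finite.
  Let $S$ be the set of big jobs that take time at most $\frac12$ in this schedule.
  These get at least $b_j$ processors.
  The total work is at most $m$, so by monotony
  \[
    \Delta\ge\sum_{j\in S}\bigl(w_j(b_j)-w_j(a_j)\bigr)\ge0 .
  \]
  Hence Step~1 does not reject.
  Each term of the sum is non-negative and thus at most $\Delta$, so $p(S)\le\Delta$.
  The other big jobs are all running at time $\frac12$, so $a(J_B\setminus S)\le m$.

  Assume that $P\neq\emptyset$.
  Let $f$ be the first postponed job, and let $R$ be the set of big jobs after $f$ on the list.
  By Lemma~\ref{lem:loads}(iii), $f$ is big and $P\subseteq R\cup\{f\}$.
  Each job $j$ before $f$ took at most $a_j$ idle processors, and fewer than $c_f\le a_f$ were left for $f$.
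  Therefore $a(J_B\setminus R)>m\ge a(J_B\setminus S)$, that is, $a(R)<a(S)$.

  In particular, some job of $S$ is listed no later than $f$.
  That job has a finite penalty, so $\lambda=p_f/a_f$ is finite and $p_f\le\Delta$.
  Since $p_j\le\lambda a_j$ on $R$ and $p_j\ge\lambda a_j$ on $J_B\setminus R$, we have
  \[
    p(R)-p(S)=p(R\setminus S)-p(S\setminus R)\le\lambda\bigl(a(R)-a(S)\bigr)\le0 .
  \]
  It follows that $p(P)\le p_f+p(R)\le2\Delta$.
\end{proof}

\subsection{Fitting the Postponed Jobs}

The next lemma shows that we can afford the factor of two.

\begin{lemma}
  \label{lem:fit}
  If Step~1 does not reject and $p(P)\le2\Delta$, then Step~4 does not reject.
\end{lemma}

\begin{proof}
  Suppose that Step~3 ends with $z$ idle processors, $r$ open processors, and total load $L$.
  Note that $L\le\sum_{j\notin P}w_j(a_j)$.
  We must show that $b(P)\le z+r$, and we may assume that $P\ne\emptyset$.
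  Let $f$ be the first postponed job, and let $q\ge z$ be the number of idle processors at that moment.
  Then $c_f-1\ge q$, so \eqref{eq:basic} gives
  \begin{equation}
    \label{eq:first}
    w_f(a_f)\ge w_f(c_f)>\tfrac32q .
  \end{equation}

  We first bound $L$ from below.
  We have $w_f(a_f)>q+\frac12$: for $q\ge1$ this follows from~\eqref{eq:first}, and for $q=0$ it holds because $f$ is big.
  Thus $L\le m-w_f(a_f)<m-q-\frac12$.
  Each of the $m-q$ processors in use when $f$ was postponed holds a big job and so has load above $\frac12$.
  If at most one of them were open at the end, we would have $L\ge m-q-\frac12$.
  Hence $r\ge2$, and averaging Lemma~\ref{lem:loads}(i) over all pairs shows
  that the open processors have average load above $\frac34$. This gives
  \begin{equation}
    \label{eq:load}
    L>(m-z-r)+\tfrac34r=m-z-\tfrac14r .
  \end{equation}

  Now we charge each postponed job half of its penalty, which is finite by assumption.
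  For $j\in P$, inequality~\eqref{eq:basic} yields
  \[
    w_j(a_j)+\tfrac12p_j=\tfrac12w_j(a_j)+\tfrac12w_j(b_j)>\tfrac12w_j(a_j)+\tfrac14(b_j-1).
  \]
  The right-hand side is at least $\frac14b_j$ because $j$ is big.
  For $j=f$ it is also at least $\frac14(b_f+3z-1)$ by~\eqref{eq:first}.
  Using $\Delta\ge\frac12p(P)$ and~\eqref{eq:load}, we obtain
  \begin{align*}
    m=\sum_{j\in J}w_j(a_j)+\Delta
      &\ge L+\sum_{j\in P}\bigl(w_j(a_j)+\tfrac12p_j\bigr)\\
      &>m-z-\tfrac14r+\tfrac14\bigl(b(P)+3z-1\bigr).
  \end{align*}
  This rearranges to $b(P)<z+r+1$. Both sides are integers, so $b(P)\le z+r$.
\end{proof}

\subsection{Running Time and Binary Search}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
  Correctness follows from Lemmas~\ref{lem:loads}, \ref{lem:penalty}, and~\ref{lem:fit}.

  All counts $a_j$, $b_j$, $c_j$ are found by binary search in time $O(n\log m)$.
  If Step~1 does not reject, there are fewer than $2m$ big jobs, since each has $w_j(a_j)>\frac12$.
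  Sorting them thus takes time $O(n\log m)$.
  In Step~3 we keep a counter of the idle processors, and we store the at most $m$ open processors in a heap,
  each with a list of its jobs.
  A job with $c_j\ge3$ has $t_j(c_j)>1$ by~\eqref{eq:basic} and makes all of its processors full.
  So every job causes $O(1)$ heap operations, at a cost of $O(\log m)$ each.
  Steps~4 and~5 take time $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We maintain numbers $\ell$ and $u$ with $\ell\le\OPT$, together with a schedule of makespan at most $\frac32u$.
  Let $\sigma=\sum_{j\in J}t_j(1)$.
  Every schedule has work at least $\sigma$, and running all jobs on one processor takes time $\sigma$.
  So we can start with $\ell=\sigma/m$ and $u=2^{\lceil\log_2m\rceil}\ell$.

  To test a value $d\in(\ell,u)$, we apply Theorem~\ref{thm:dual}.
  If it returns a schedule, we keep that schedule and set $u=d$. Otherwise we set $\ell=d$.
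  A binary search over the exponents of the values $d=2^i\sigma/m$ reaches $u=2\ell$ after $O(\log\log m)$ tests.
  Another $O(\log\frac1\epsilon)$ tests with $d=\frac12(\ell+u)$ give $u\le(1+\frac23\epsilon)\ell$.
  Our schedule then has makespan at most $\frac32u\le(\frac32+\epsilon)\OPT$.
\end{proof}

\section*{Conclusion}

For monotone moldable jobs, one greedy pass per target makespan suffices for the ratio $\frac32+\epsilon$.
The accuracy $\epsilon$ enters only through the binary search, and the same argument covers all values of $n$ and $m$.
We do not know whether a greedy choice can also replace the knapsack computation
in the algorithms of~\cite{JO,EJO}, which would give a ratio below $\frac32$ in a comparable running time.

\end{document}
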